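\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\modu}{\operatorname{mod}}

\begin{document}

\title{A short proof that Jordan mating with a polynomial is always possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that a post-critically finite polynomial and a post-critically finite rational map can always be glued into a rational map along the Jordan boundaries of two super-attracting basins of the same degree, provided that these basins capture no other critical orbit. We give a short proof, which shows directly that the powers of every Thurston matrix tend to zero. An explicit example shows that the theorem fails when neither map is a polynomial.
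\end{abstract}

\subjclass[2020]{Primary: 37F20; Secondary: 37F10}
\maketitle

\section{Introduction}

The mating of Douady and Hubbard discards the basins of infinity of two polynomials and sews together what is left. The outcome need not be realized by a rational map, and the reason can be hard to detect \cite{ST}. Zhang \cite{Z} studied a variant in which the discarded basins are Jordan domains, as bounded attracting basins of polynomials always are \cite{RY}.

The construction is the following. Let $f$ and $g$ be post-critically finite rational maps of degrees $d_1$ and $d_2$. Suppose that they have super-attracting fixed points of the same local degree $d_0\ge2$, whose immediate basins $D_f$ and $D_g$ are Jordan domains met by no other critical orbit. On the closed basins both maps are conjugate to $z\mapsto z^{d_0}$ on the closed unit disk. So there are $d_0-1$ orientation-reversing homeomorphisms $\partial D_g\to\partial D_f$ conjugating $g$ to $f$; we call them the \emph{gluings}. Extend one of them to a homeomorphism $\Phi$ of the sphere taking $D_g$ onto $\Chat\setminus\overline{D_f}$, and set
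\begin{equation}\label{F}
F=\begin{cases}
f&\text{on }\Chat\setminus D_f,\\
\Phi\circ g\circ\Phi^{-1}&\text{on }\overline{D_f}.
\end{cases}
\end{equation}
This is the map of \cite{Z}, with the glued sphere identified with the sphere of $f$. It is a post-critically finite branched covering, and its combinatorial class does not depend on the extension \cite{Z}. A rational map combinatorially equivalent to $F$ is called a \emph{Jordan mating} of $f$ and $g$. This is the sense in which the theorem below is proved in \cite{Z} and used in \cite{W,WZ}. (A side remark on topological conjugacy, made without proof in \cite{Z}, is not addressed here.)

\begin{defi}[\cite{Z}]
For $d_0\ge2$, a map in $\mathcal R_{d_0}$ is a post-critically finite rational map together with a super-attracting fixed point of local degree $d_0$, whose immediate basin is a Jordan domain disjoint from the orbits of all other critical points.
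\end{defi}

\begin{main}[Zhang]
Let $f,g\in\mathcal R_{d_0}$ have degrees $d_1$ and $d_2$, and suppose that at least one of them is a polynomial. Then for every gluing, $F$ has no Thurston obstruction and is combinatorially equivalent to a rational map of degree $d_1+d_2-d_0$.
\end{main}

The proof in \cite{Z} starts from Pilgrim's canonical obstruction \cite{P2} and sorts curves into three classes. Two counts of curve segments, each minimized over homotopy classes, then produce a Levy cycle, which is finally deformed into a Levy cycle of $g$. For two polynomials, Wu \cite[remark after Theorem 2.2]{W} sketches another route to a Levy cycle, which also allows captured critical orbits. It puts an irreducible obstruction in minimal position with respect to periodic separating arcs, built from Hubbard trees and external and internal rays.

Our proof needs no special obstruction, no minimal position and no invariant arcs or trees. The entries of the $n$-th power of a Thurston matrix are sums of reciprocal degrees of lifts of curves, and we estimate these sums. For curves that can be moved to the side of $g$, they are bounded by an area which tends to zero (Lemma~\ref{inner}). For the other curves, the number of terms stays bounded (Lemma~\ref{count}) while the degrees tend to infinity (Lemma~\ref{degree}). The main saving is in Lemma~\ref{count}: any arc ending at $\infty$ lifts under a polynomial to an arc ending at $\infty$, so we may lift arbitrary arcs afresh for each $n$.

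Several ideas are borrowed. Setting aside the curves that belong to $g$, measuring how the others separate post-critical points from $\infty$, and counting the segments cut out by the gluing curve before applying expansion all come from \cite{Z}. Controlling obstructions by arcs on which the map is injective goes back to \cite{PT,ST}, and is the idea of Wu's sketch. The length--area estimate is classical.

Question 1 of \cite{Z} asks whether the theorem holds for every pair in $\mathcal R_{d_0}$. Example~\ref{counter} shows that it does not, which leaves the following.

\begin{que}
Which pairs of maps in $\mathcal R_{d_0}$ have a Jordan mating?
\end{que}

\section{Examples}

Nothing in this section is used in the proof of the Main Theorem. The terminology on curves is recalled in Section~3.

\begin{exam}
Let $f=g=3z^2-2z^3$, with the basin of $0$ marked. The mating $R$ has degree $4$ and four fixed critical points, of local degrees $3,3,2,2$. Place the first two at $0$ and $\infty$, and the fifth fixed point at $1$. Then $R(z)=z^3(z+a)/(bz+c)$ with $1+a=b+c$. The other critical points are the roots of $3bz^2+(4c+2ab)z+3ac$, and the other fixed points are the roots of $z^2+(1+a)z+c$. Comparing them gives $b=a$, $c=1$ and $(a-1)(a+4)=0$. Since $a=1$ lowers the degree,
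\[
R(z)=z^3\,\frac{z-4}{1-4z}.
\]
\end{exam}

\begin{exam}\label{counter}
The following map belongs to $\mathcal R_3$ and has no Jordan mating with itself:
\[
h(z)=z^2\Big(\frac{z+3}{3z+1}\Big)^4,\qquad
h'(z)=\frac{6z(z-1)^2(z+3)^3}{(3z+1)^5}.
\]
The critical points $0,1,\infty$ are fixed, while $-3\mapsto0$ and $-1/3\mapsto\infty$. We mark the immediate basin $D$ of $1$. Let $\mathbb T$ be the unit circle. For $z=re^{i\theta}$, the equation $|h(z)|=1$ reads
\[
(r-1)\big(r^2-(8-6\cos\theta)r+1\big)=0.
\]
So $h^{-1}(\mathbb T)$ consists of three Jordan curves $C_1$, $C_2=\mathbb T$, $C_3$, which surround $0$ and meet only at $1$. By the argument principle each covers $\mathbb T$ twice. Hence, viewing $\mathbb T$ as a loop based at $1$, none of its lifts starting at $1$ is closed.

\emph{$D$ is a Jordan domain} (compare \cite{P1}). Since $h$ is hyperbolic, $\partial D$ is locally connected \cite[\S19]{Mi}. So it suffices to exclude two internal rays with a common landing point. These would form a Jordan curve $J_0$. As $\partial D$ contains no critical point, each $J_n=h^n(J_0)$ is a curve of the same kind, and $h:J_n\to J_{n+1}$ is a homeomorphism. If $J_{n+1}$ separated $0$ from $\infty$, it would be isotopic to $\mathbb T$ rel $\{0,1,\infty\}$, and $\mathbb T$ would have a closed lift at $1$. Thus for $n\ge1$ the curve $J_n$ bounds an open disk $V_n$ avoiding $0,1,\infty$. The component of $h^{-1}(V_{n+1})$ adjacent to $J_n$ is mapped homeomorphically, is bounded by $J_n$ and avoids $0$ and $\infty$, so it is $V_n$. All iterates of $h$ are then injective on $V_1$. This is impossible, because $V_1$ contains a sector of $D$.

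\emph{Both gluings are obstructed.} The reflections $z\mapsto\bar z$ and $z\mapsto1/\bar z$ commute with $h$, preserve $D$ and $\mathbb T$, and permute the $C_i$. Their restrictions to $\partial D$ are the two gluings. In the B\"ottcher coordinate, the fixed set $\mathbb T\cap\overline D$ of the second reflection is a diameter, so its preimage in $\overline D$ consists of six radii, two on each $C_i$. Therefore the arcs $\beta_i=C_i\setminus D$ are three disjoint crosscuts of $\Chat\setminus D$, each separating $0$ from $\infty$.

Extend either gluing so that $\Phi(\mathbb T)=\mathbb T$. Then $F^{-1}(\mathbb T)$ consists of three disjoint curves of the form $\beta_i\cup\Phi(\beta_j)$, one of which is $\mathbb T$. Each divides the post-critical set $\{0,\infty,\Phi(0),\Phi(\infty)\}$ into two pairs, so all three are isotopic to $\mathbb T$. Their degrees add up to $\deg F=9$, so the reciprocals add up to at least $1$. Thus $\{\mathbb T\}$ is a Thurston obstruction, and by (T) below $F$ is not equivalent to a rational map.
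\end{exam}

\section{Proof of the main theorem}

Write $P_h$ for the post-critical set of a map $h$, and $P=P_F$. A \emph{curve} is a Jordan curve in $\Chat\setminus P$, and isotopies are rel $P$. A curve is \emph{non-peripheral} if each of its sides contains at least two points of $P$. Such curves have diameters bounded away from zero. An \emph{$n$-lift} of $\gamma$ is a component $\eta$ of $F^{-n}(\gamma)$, and $\deg\eta$ is the degree of $F^n:\eta\to\gamma$. Isotopies lift, and lifts of peripheral curves are peripheral.

A \emph{stable multicurve} is a family $\Gamma$ of disjoint, pairwise non-isotopic, non-peripheral curves such that each non-peripheral $1$-lift of a member is isotopic to a member. Its Thurston matrix $M$ satisfies
\begin{equation}\label{M}
(M^n)_{\gamma',\gamma}=\sum_\eta\frac1{\deg\eta}\qquad(\gamma,\gamma'\in\Gamma),
\end{equation}
where $\eta$ runs over the $n$-lifts of $\gamma$ isotopic to $\gamma'$; the case $n=1$ defines $M$. We call $\Gamma$ an \emph{obstruction} if $M$ has spectral radius at least $1$.

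We quote three standard results. In (A) and (S), $h$ is a post-critically finite rational map with non-empty Fatou set.
\begin{itemize}
\item[(T)] A post-critically finite branched covering of the sphere with a fixed critical point is combinatorially equivalent to a rational map if and only if it has no obstruction. This is Thurston's theorem \cite{DH}; the fixed critical point excludes the orbifold $(2,2,2,2)$.
\item[(A)] For almost every $z$, the distance from $h^n(z)$ to $P_h$ tends to zero \cite[Theorem 3.9]{Mc}. By dominated convergence, the spherical area of $h^{-n}(U)$ tends to zero if $U$ is open and $\overline U\cap P_h=\emptyset$.
\item[(S)] The lifts under $h^n$ of a compact arc disjoint from $P_h$ have spherical diameters tending uniformly to zero. This is the univalent case of the Shrinking Lemma \cite{LM}.
\end{itemize}

By symmetry, let $f$ be the polynomial. We may assume that $D_f$ is bounded. Indeed, if $D_f$ is the basin of $\infty$, then the other side of $\partial D_f$ is also a completely invariant Fatou component, so $f$ is conjugate to $z^{d_0}$ and we can interchange $0$ and $\infty$.

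Put $T=\partial D_f$, $X=\Chat\setminus D_f$ and $Y=\overline{D_f}$. Identify the sphere of $g$ with that of $f$ through $\Phi$, so that
\[
F=f\ \text{ on }X,\qquad F=g\ \text{ on }Y,\qquad F(T)=T.
\]
The interiors $X^\circ$ and $Y^\circ$ are $D_g$ and $D_f$. Whether a sequence of diameters tends to zero does not depend on which of the two spherical metrics is used. The following facts come straight from the construction, and they also hold with $(f,X)$ and $(g,Y)$ interchanged.
\begin{itemize}
\item[(a)] $f^{-1}(X)\subset X$, and hence $F^n=f^n$ on $f^{-n}(X)$.
\item[(b)] $F$ is a branched covering of degree $d_1+d_2-d_0$. Its critical points are those of $f$ in $X$ and those of $g$ in $Y$. Near a non-critical point of $T$ it preserves each side of $T$.
\item[(c)] $P=(P_f\cap X)\cup(P_g\cap Y)$, and $F(P\cap X)\subset P\cap X$.
\item[(d)] No non-peripheral curve in $X$ is mapped into $Y^\circ$.
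\end{itemize}
For (b), let $f$ and $g$ have local degrees $p$ and $q$ at $z\in T$. Of the $2p$ sectors into which $f^{-1}(T)$ cuts a neighborhood of $z$, exactly one lies in $D_f$, and likewise for $g$. So $F$ has $(2p-1)+(2q-1)$ sectors at $z$, mapped alternately to the two sides of $T$, and its local degree is $p+q-1$. A generic point of $X$ has $d_1$ preimages in $X$ and $d_2-d_0$ in $Y$. Fact (c) holds because the other critical orbits avoid the marked basins. For (d), the points of $X$ mapped into $Y^\circ$ form the components of $f^{-1}(D_f)$ other than $D_f$. These contain no critical point and no point of $P$, so they are disks in which every curve is peripheral.

Call a non-peripheral curve \emph{inner} if it is isotopic to a curve in $Y^\circ$, and \emph{outer} otherwise. By the Schoenflies theorem there is a smooth structure on the sphere in which $T$ is smooth. In the three lemmas, $\gamma$ is a non-peripheral curve which is smooth in this structure and transverse to $T$.

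\begin{lema}\label{inner}
If $\gamma\subset Y^\circ$, then all its non-peripheral lifts lie in $Y^\circ$. The sum of $1/\deg\eta$ over its non-peripheral $n$-lifts $\eta$ tends to zero as $n\to\infty$.
\end{lema}

\begin{proof}
The lifts of $\gamma$ miss $T$. By (d) and induction, the non-peripheral $n$-lifts lie in $Y^\circ$ and are components of $g^{-n}(\gamma)$.

Measure lengths, areas and moduli in the sphere of $g$. Let $\varepsilon>0$ be a lower bound for the lengths of non-peripheral curves. Take an annulus $U$ with core curve $\gamma$ and with $\overline U\subset Y^\circ\setminus P$. Each non-peripheral $n$-lift $\eta$ is a core curve of its own component $U_\eta$ of $g^{-n}(U)$, which is an annulus of modulus $(\modu U)/\deg\eta$ disjoint from $P$. All core curves of $U_\eta$ are non-peripheral, so the length--area inequality gives $\varepsilon^2\modu U_\eta\le\area U_\eta$. Summing and using (A),
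\[
\sum_\eta\frac1{\deg\eta}\le\frac{\area g^{-n}(U)}{\varepsilon^2\modu U}\longrightarrow0.\qedhere
\]
\end{proof}

The next lemma is the only one which uses that $f$ is a polynomial.

\begin{lema}\label{count}
There is a constant $C(\gamma)$ such that, for every $n$, at most $C(\gamma)$ of the $n$-lifts of $\gamma$ are outer.
\end{lema}

\begin{proof}
Let $A=P\cap X$. Join each $a\in A$ to $\infty$ by an arc $L_a\subset X$ meeting $\gamma$ in finitely many points, say at most $k$. (For $a=\infty$ the arc is a point.)

Fix $n$. For each $a\in A$ we have $f^n(a)\in A$ by (c). Take a lift of $L_{f^n(a)}$ under $f^n$ which starts at $a$. It ends at $\infty$, because $f^{-n}(\infty)=\{\infty\}$. By (a), it lies in $X$ and $F^n$ maps it injectively onto $L_{f^n(a)}$, so it contains at most $k$ points of $F^{-n}(\gamma)$. The union $K$ of these lifts is therefore a compact connected set, with $A\subset K\subset X$, which meets at most $k|A|$ of the $n$-lifts of $\gamma$.

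It remains to see that a non-peripheral curve $\eta$ disjoint from $K$ is inner. The components of $\Chat\setminus K$ are open disks. The component $W$ containing $Y^\circ$ contains all of $P\setminus K$, so $\eta\subset W$. Choose a closed disk $E\subset Y^\circ$ with $P\setminus K$ in its interior. Then $W\setminus E$ is an annulus disjoint from $P$, and compressing it towards $E$ moves $\eta$ into $Y^\circ$.
\end{proof}

\begin{lema}\label{degree}
Let $\delta_n(\gamma)$ be the least degree of a non-peripheral $n$-lift of $\gamma$, or $\infty$ if there is none. Then $\delta_n(\gamma)\to\infty$.
\end{lema}

\begin{proof}
Otherwise, for some $k$, there are non-peripheral $n$-lifts of degree at most $k$ with $n$ arbitrarily large. Their images under $F$ are again non-peripheral lifts of degree at most $k$. By K\"onig's lemma there is an infinite sequence $\gamma_0,\gamma_1,\dots$ of such lifts with $F(\gamma_{n+1})=\gamma_n$. Since the degrees are bounded, after discarding finitely many terms each $F:\gamma_{n+1}\to\gamma_n$ is a homeomorphism. It injects $\gamma_{n+1}\cap T$ into the finite set $\gamma_n\cap T$. After discarding finitely many more terms, all these injections are bijections.

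Now $F$ maps each component of $\gamma_{n+1}\setminus T$ onto a component of $\gamma_n\setminus T$, and the two lie on the same side of $T$. This follows from (b) if the component has an endpoint on $T$, since $\gamma_{n+1}$ contains no critical point. It follows from (d) if the component is the whole curve.

Cut $\gamma_0$ into $m$ compact arcs, each contained in $X$ or in $Y$. By (c), those in $X$ avoid $P_f$ and those in $Y$ avoid $P_g$. By the previous paragraph, $\gamma_n$ is a union of $m$ arcs, each of which is an $f^n$-lift of one of the former or a $g^n$-lift of one of the latter. By (S), the diameter of $\gamma_n$ tends to zero. This is impossible for non-peripheral curves.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\Gamma$ be a stable multicurve. Represent each of its isotopy classes by a smooth curve transverse to $T$, chosen in $Y^\circ$ if the class is inner. List the inner classes first. By Lemma~\ref{inner}, inner curves have no outer lifts, so
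\[
M=\begin{pmatrix}M_{\rm in}&*\\0&M_{\rm out}\end{pmatrix},
\qquad
M^n=\begin{pmatrix}M_{\rm in}^n&*\\0&M_{\rm out}^n\end{pmatrix}.
\]
By \eqref{M} and Lemma~\ref{inner}, $M_{\rm in}^n\to0$. By \eqref{M} and Lemmas~\ref{count} and~\ref{degree}, the column of $M_{\rm out}^n$ indexed by $\gamma$ has sum at most $C(\gamma)/\delta_n(\gamma)$, which tends to zero. Thus the spectral radius of $M$ is less than $1$, and $F$ has no obstruction. Since $\infty$ is a fixed critical point of $F$, (T) gives a rational map combinatorially equivalent to $F$. By (b), its degree is $d_1+d_2-d_0$.
\end{proof}

\end{document}
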